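\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\parskip=\medskipamount
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\F{\Phi}
\def\rd{{\rm d}}
\def\ri{{\rm i}}
\def\re{{\rm e}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf All interaction vertices of the induced\\ superconformal higher-spin action}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The four-dimensional $\mc N=1$ superconformal higher-spin action is the logarithmic divergence of a chiral superfield determinant. Only its quadratic part has been evaluated so far. We compute its vertices at every order, off shell and for arbitrary superspins, as finite sums of local terms with no loop or parameter integrals left. We also prove that operator-valued self-dual vector multiplets solve the complete non-linear field equations, and obtain three-point amplitudes in closed form for all superspins.
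\end{abstract}

\section{Introduction}

The action of conformal higher-spin (CHS) theory can be defined as the logarithmic divergence produced by a complex scalar in a background of gauge fields of all integer spins \cite{Tseytlin,Segal,BJM}. Replacing the scalar by a chiral superfield gives the $\mc N=1$ superconformal higher-spin (SCHS) theory of Kuzenko, Ponds and Raptakis \cite{KPR}. Its quadratic terms were computed by Kuzenko, La Fontaine and Ponds \cite{KLP}, who found a weighted sum of the free actions of \cite{KMT}. They left the higher orders as an open problem.

More is known without supersymmetry. The cubic terms were given as a parametric integral in \cite{Segal}, and low-spin vertices were worked out in \cite{BNT}. There are also heat kernel \cite{BJM}, worldline \cite{Bonezzi} and covariant \cite{BGS} representations of the full action. A twistor action for a self-dual sector was proposed in \cite{HM}, and twistor methods gave the three-point amplitudes of \cite{ANT}. In the supersymmetric case, Fradkin and Linetsky constructed cubic couplings in components by gauging a higher-spin superalgebra \cite{FL}. Recent superfield work concerns supercurrent correlators at separated points \cite{BHS}, $\mc N=2$ matter couplings \cite{BIZ,KR} and free $\mc N=2$ actions \cite{IZ}. To our knowledge, no higher-spin vertex of the induced SCHS action has been computed.

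The route suggested in \cite{KLP} is to find the supercurrent correlators first and then isolate their singularities. We instead move all spinor derivatives in the coupling onto the gauge superfields. The $D$-algebra of the loop can then be done for any number of legs. This leads to three results.
\begin{itemize}
\item[(i)] Every vertex of the induced SCHS action is given by eq.~\eqref{main}, in terms of the unconstrained prepotentials of \cite{KLP}. The result of that paper is the case $n=2$.
\item[(ii)] Every solution of the operator self-duality equation \eqref{SD} solves the SCHS field equations to all orders. Such solutions contain waves of every superspin.
\item[(iii)] The three-point amplitudes of these waves and their conjugates are given by eqs.~\eqref{amp} and \eqref{massless}.
\end{itemize}

Section \ref{secCHS} develops the tools in the simpler bosonic setting. Result (i) is derived in section \ref{secSCHS}, and results (ii) and (iii) in section \ref{secSD}. Section \ref{secCon} discusses what remains open. In appendix \ref{App} we test the vertex formula against known results.

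We use the conventions of \cite{BK}. In particular, $\{D_\a,\bar D_\ad\}=-2\ri\pa_{\a\ad}$, $k^{\a\ad}k_{\b\ad}=-\delta^\a_\b k^2$, $\ve^{12}=-\ve_{12}=1$, $D^2=D^\a D_\a$ and $\bar D^2=\bar D_\ad\bar D^\ad$. Indices with a common letter and position are symmetrised. On a superfield of momentum $k$, meaning $\pa_a=\ri k_a$, one has
\begin{subequations}
\begin{align}
\bar D^2D^2&=D^2\bar D^2-8k^{\a\ad}D_\a\bar D_\ad-16k^2~,\label{Da}\\
[\bar D_\ad,D^2]&=4k^\b{}_\ad D_\b~,\label{Db}\\
D^\a\bar D^2D_\a=\bar D_\ad D^2\bar D^\ad&=D^2\bar D^2-4k^{\a\ad}D_\a\bar D_\ad~.\label{Dc}
\end{align}
\end{subequations}
As in \cite{KLP}, the induced action is the coefficient of the ultraviolet pole $1/\tau$ of the effective action, where $d=4-2\tau$. Non-linear expressions are formal power series in the gauge fields.

\section{Interaction sector of the induced CHS action}\label{secCHS}

The scalar action with its Noether couplings is $\int\rd^4x\,\bar\varphi(\Box+\hat h)\varphi$, where $\hat h$ is a differential operator. For gauge fields of momentum $p$, the primary currents used in \cite{KLP} give $\hat h\,\re^{\ri kx}=\mathsf h(k,k+p)\,\re^{\ri kx}$ with
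\begin{align}
\mathsf h(k,k')=\sum_{s=0}^\infty h^{\a(s)\ad(s)}\sum_{l=0}^s\binom sl^2(k_{\a\ad})^l(k'_{\a\ad})^{s-l}~.
\end{align}
The effective action is $\ri\,{\rm Tr}\ln(1+\hat h\,\Box^{-1})$.

Let $f(k)$ be a one-loop integrand. We expand it at large Euclidean $k$ and denote by $\mc R[f]$ the average of the term of degree $-4$ over the unit sphere. The ultraviolet pole is
\begin{align}
\int\frac{\rd^dk}{(2\pi)^d}\,f(k)\Big|_{\rm pole}=\frac{\ri}{16\pi^2\tau}\,\mc R[f]~.\label{pole}
\end{align}
For any such $f$ and any polynomial $N$,
\begin{align}
\mc R\big[\pa f/\pa k^a\big]=0~,\qquad \mc R\big[N(k)/k^2\big]=0~.\label{Rprop}
\end{align}
The first relation is Gauss' theorem on a spherical shell, since the flux of a vector field of degree $-3$ does not depend on the radius. The second holds because no term of degree $-4$ is present.

By the first relation, $\mc R$ is invariant under shifts of $k$. It follows that the functional $\res\mc O=\int\rd^4x\,\mc R[\re^{-\ri kx}\mc O\,\re^{\ri kx}]$ is cyclic. It is the Wodzicki residue \cite{Wodzicki}, up to normalisation. Thus
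\begin{align}
\mc S_{\rm induced}[h]=-\frac1{16\pi^2}\res\ln(1+\hat h\,\Box^{-1})~.\label{Sb}
\end{align}

Consider a loop with $n\geq2$ legs of momenta $p_1,\dots,p_n$. The momentum $k_{j-1}$ enters vertex $j$ and $k_j=k_{j-1}+p_j$ leaves it, with $k_0\equiv k_n$. The differences $q_{ij}=k_i-k_j$ are sums of external momenta. For a polynomial $N(k_1,\dots,k_n)$ we put
\begin{align}
\mc R_n[N]:=\mc R\Big[\frac{N}{k_1^2\cdots k_n^2}\Big]
=N\Big(\frac{\pa}{\pa v_1},\dots,\frac\pa{\pa v_n}\Big)E_n\Big|_{v_j=0}~,\label{Rn}
\end{align}
where $E_n=\mc R_n[\exp\sum_jv_j\cdot k_j]$ is a power series in auxiliary vectors $v_j$.

The series $E_n$ can be found by the standard reduction of one-loop tensor integrals, cf.~\cite{Davydychev}. Introduce Feynman parameters $a_i$ with $\sum_i a_i=1$, and define
\begin{align}
v=\sum_jv_j~,\quad w_i=\sum_jv_j\cdot q_{ji}~,\quad
\ell=\sum_ia_ik_i~,\quad M^2=\sum_{i<j}a_ia_jq_{ij}^2~.
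\end{align}
Then $\sum_jv_j\cdot k_j=v\cdot\ell+\sum_ia_iw_i$, and
\begin{align}
\frac1{k_1^2\cdots k_n^2}=\int\rd a\sum_{m=0}^\infty\frac{(m+n-1)!}{m!}\frac{(-M^2)^m}{(\ell^2)^{m+n}}~.
\end{align}
The angular average of $\re^{v\cdot\ell}$ is $\sum_j(v^2\ell^2/4)^j/(j!(j+1)!)$, and degree $-4$ selects $j=m+n-2$. Hence
\begin{align}
E_n=\int\rd a\,\re^{\sum_ia_iw_i}\sum_{m=0}^\infty\frac{(v^2/4)^{m+n-2}(-M^2)^m}{(m+n-2)!\,m!}~.\label{Eint}
\end{align}
Dirichlet's formula $\int\rd a\prod_ia_i^{e_i}=\prod_ie_i!/(n-1+\sum_ie_i)!$ now gives
\begin{align}
E_n=\sum_{m_{ij},\,r_i\geq0}\frac{(v^2/4)^{m+n-2}}{(m+n-2)!\,(2m+r+n-1)!}
\prod_{i<j}\frac{(-q_{ij}^2)^{m_{ij}}}{m_{ij}!}\prod_i\frac{(m_i+r_i)!}{r_i!}\,w_i^{r_i}~.\label{En}
\end{align}
Here $m_{ij}=m_{ji}$, $m=\sum_{i<j}m_{ij}$, $m_i=\sum_{j\neq i}m_{ij}$ and $r=\sum_ir_i$. Only terms with $2(m+n-2)+r\leq\deg N$ contribute to \eqref{Rn}. So $\mc R_n[N]$ is a finite sum, polynomial in the $p_j$.

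Reading $p_j$ as $-\ri\pa$ acting on the $j$-th field, we obtain
\begin{align}
\mc S^{(n)}_{\rm induced}[h]=\frac1{16\pi^2n}\int\rd^4x\,\mc R_n\Big[\prod_{j=1}^n\mathsf h(k_{j-1},k_j)\Big]~.
\end{align}
This is the counterpart, in the basis of primary fields, of the expansions in \cite{Segal,BJM,Bonezzi}.

For $n=2$ there is a simpler description. Write $p=p_1$ and $q=k_1-\frac12p$. By \eqref{Rprop}, $\mc R_2$ annihilates all multiples of $q\cdot p$ and of $q^2+\frac14p^2$. It is invariant under the stabiliser of $p$, and $\mc R_2[1]=1$. It is therefore the average over the two-sphere $q\cdot p=0$, $q^2=-\frac14p^2$:
\begin{align}
\mc R_2[\re^{v\cdot q}]=\sum_{j=0}^\infty\frac{(\rho/4)^j}{(2j+1)!}~,\qquad\rho=(v\cdot p)^2-v^2p^2~.\label{sphere}
\end{align}
Each order in $v$ is polynomial in $p$, so this holds for $p^2=0$ as well.

We end the section with a vanishing theorem. Let $\nabla_a=\pa_a+A_a$, where the $A_a$ are themselves differential operators, and put $\Delta=\nabla^a\nabla_a$. We claim that \emph{if $F_{ab}=[\nabla_a,\nabla_b]$ is self-dual, then}
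\begin{align}
\res\,(X\Delta^{-1})=0\quad\text{\emph{for every differential operator} }X~.\label{lemma}
\end{align}

First let the $A_a$ be matrix-valued functions. The claim then expresses the known absence of logarithms in the scalar propagator on a self-dual background \cite{BCCL}, for which we give a local proof. Take the source point $y$ as the origin and impose the Fock--Schwinger gauge,
\begin{align}
A_a(x)=x^bf_{ba}(x)~,\qquad f_{ba}(x)=\int_0^1\rd t\,t\,F_{ba}(tx)~.
\end{align}
Any two self-dual tensors obey $x^bx^cf_b{}^ag_{ca}=\frac14x^2f^{bc}g_{bc}$. Self-duality and the Bianchi identity give $\pa^aF_{ba}=-[A^a,F_{ba}]$. Therefore
\begin{align}
A^aA_a=\frac14x^2f^{bc}f_{bc}~,\qquad
\pa^aA_a=-\frac14x^2\int_0^1\rd t\,t^3\,[f^{bc},F_{bc}](tx)~.
\end{align}
Both expressions are divisible by $x^2$. Also, $A^a\pa_a$ annihilates the free Green function $G_0\propto1/(x^2+\ri0)$. Hence $\Delta G_0$ is a delta function plus a smooth function.

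In a general gauge, $I(x,y)G_0(x-y)$ thus inverts $\Delta$ up to a smooth kernel, where $I$ is the straight Wilson line. Smooth kernels do not affect the large-$k$ expansion. Expanding $I$ in powers of $x-y$, we see that the symbol of $\Delta^{-1}$ is a series in $k$-derivatives of $1/k^2$. Composition with differential operators on either side gives such derivatives multiplied by polynomials. By \eqref{Rprop}, $\mc R$ annihilates all of them.

Now let the $A_a$ be differential operators. For any differential operator $Y$, define a matrix of functions by $\pa^I\circ Y=\sum_J\mathbf Y^I{}_J(x)\,\pa^J$, where $I,J$ are multi-indices. Each row is finite. The map $Y\mapsto\mathbf Y$ preserves products and sends $[\pa_a,Y]$ to $\pa_a\mathbf Y$. So $\mathbf A_a$ is an ordinary self-dual connection. Its covariant d'Alembertian $\mathbf\Delta$ obeys
\begin{align}
\pa^I\Delta=\sum_J\mathbf\Delta^I{}_J\,\pa^J\quad\Longrightarrow\quad
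\Delta^{-1}=\sum_J(\mathbf\Delta^{-1})^0{}_J\,\pa^J~.
\end{align}
The last sum is finite at each order in $A$, and \eqref{lemma} follows from the matrix case.

The variation of \eqref{Sb} is proportional to $\res(\delta\hat h\,(\Box+\hat h)^{-1})$. Thus $\Box+\hat h=\Delta$ solves the CHS field equations, in the formulation where $\hat h$ is a general differential operator.

\section{Interaction sector of the induced SCHS action}\label{secSCHS}

The matter action of \cite{KPR,KLP} is
\begin{align}
\mc S[\F,H]=\int\rd^{4|4}z\,\Big(\bar\F\F+\sum_{s=0}^\infty H^{\a(s)\ad(s)}J_{\a(s)\ad(s)}\Big)~,\qquad\bar D_\ad\F=0~.\label{matter}
\end{align}
Let $a$ stand for $-\ri\pa_{\a\ad}$ acting on $\F$, and $b$ for $\ri\pa_{\a\ad}$ acting on $\bar\F$. The supercurrents \cite{KMT}, normalised as in \cite{KLP}, are
\begin{align}
J_{\a(s)\ad(s)}&=\sum_{l=0}^s\binom sl^2a^lb^{s-l}\,\F\bar\F+\frac12\mc Q_s(a,b)\,D_\a\F\bar D_\ad\bar\F~,\\
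\mc Q_s(a,b)&=\sum_{l=0}^{s-1}\binom sl\binom s{l+1}a^lb^{s-1-l}~.
\end{align}
Chirality gives $D_\a\F\bar D_\ad\bar\F=(D_\a\bar D_\ad+2b)(\F\bar\F)$. Integrating $D_\a\bar D_\ad$ by parts, we bring the action to the form
\begin{align}
\mc S[\F,H]=\int\rd^{4|4}z\,\bar\F\,U\F~,\qquad U=1+\hat H~,\qquad\hat H=\sum_JY_J(z)\,\pa^J~,\label{U}
\end{align}
in which only vector derivatives act on $\F$.

For prepotentials of momentum $k'-k$, the operator $\hat H$ multiplies a superfield of momentum $k$ by
\begin{align}
\bH(k,k')=\sum_{s=0}^\infty\Big\{&H^{\a(s)\ad(s)}\,\mc P_s(k_{\a\ad},k'_{\a\ad})\nonumber\\
&-\frac12\bar D_\bd D_\b H^{\b\a(s-1)\bd\ad(s-1)}\,\mc Q_s(k_{\a\ad},k'_{\a\ad})\Big\}~,\label{symbol}
\end{align}
where
\begin{align}
\mc P_s(a,b)=\sum_{l=0}^s\binom sl\binom{s+1}{l+1}a^lb^{s-l}~.
\end{align}
The identities of Vandermonde and Pascal give
\begin{align}
\mc P_s(a,a)=\binom{2s+1}sa^s~,\qquad\mc P_s(a,b)-(b-a)\mc Q_s(a,b)=\mc P_s(b,a)~.\label{Pid}
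\end{align}

The propagator is $\langle\F(z)\bar\F(z')\rangle=\ri P_+\delta^8(z-z')$, with $P_+=\bar D^2D^2/(16\Box)$ the chiral projector. By Wick's theorem, the connected supercurrent correlators sum to the effective action $\ri\,{\rm Tr}\ln(1+\hat HP_+)$. From \eqref{pole},
\begin{align}
\mc S_{\rm induced}[H]=-\frac1{16\pi^2}\Res\ln(1+\hat HP_+)~.\label{Ss}
\end{align}
To compute $\Res$, one lets the operator act on $\delta^4(\theta-\theta')$, sets $\theta'=\theta$, and applies $\int\rd^4\theta\,\res$. The Grassmann operations form a supertrace, so $\Res$ is cyclic. The term linear in $H$ vanishes by \eqref{Rprop}.

We now perform the $D$-algebra. Let $\Psi$ be chiral, and let $Y\Psi$ have momentum $k$. Identity \eqref{Da} gives
\begin{align}
P_+(Y\Psi)=\frac1{k^2}\Big\{k^2\,Y\Psi+\frac12k^{\a\ad}D_\a\big((\bar D_\ad Y)\Psi\big)-\frac1{16}D^2\big((\bar D^2Y)\Psi\big)\Big\}~.\label{step}
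\end{align}
The left-hand side is chiral again, so this step can be iterated. Each time, $\bar D$ acts only on the newest factor and $D$ acts on the whole product.

In $\Res(\hat HP_+)^n$ the iteration starts from $\Psi=P_+\big(\re^{\ri k_nx}\delta^4(\theta-\theta')\big)$ and is applied $n-1$ times. No $\bar D$ ever reaches $\Psi$, and at $\theta'=\theta$ we have
\begin{align}
\Psi=-\re^{\ri k_nx}/k_n^2~,\qquad D_\a\Psi=0~,\qquad D^2\Psi=0~.
\end{align}
Every term in which a spinor derivative acts on $\Psi$ may therefore be dropped.

Write $\bH_j=\bH(k_{j-1},k_j)$, and let $D^{(j)}$ and $\bar D^{(j)}$ act on this factor only. Define
\begin{align}
\mc K_j=k_j^2+L_j~,\qquad
L_j=\frac12k_j^{\a\ad}\,\bD^{(j)}_\a\bar D^{(j)}_\ad-\frac1{16}\big(\bD^{(j)}\big)^2\big(\bar D^{(j)}\big)^2~,\qquad
\bD^{(j)}=\sum_{i=1}^jD^{(i)}~.\label{K}
\end{align}
The $j$-th use of \eqref{step} supplies $\mc K_j/k_j^2$, and $\Psi$ supplies $-1/k_n^2$. Expanding the logarithm in \eqref{Ss}, we arrive at our main result. \emph{For every $n\geq2$,}
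\begin{align}
\boxed{\;\mc S^{(n)}_{\rm induced}[H]=\frac{(-1)^{n+1}}{16\pi^2n}\int\rd^{4|4}z\;
\mc R_n\big[\mc K_{n-1}\cdots\mc K_1\,\bH_n\cdots\bH_1\big]\;}\label{main}
\end{align}
\emph{where $\bH$ is given by \eqref{symbol}, and $\mc R_n$ is the finite sum \eqref{Rn}, \eqref{En}.}

We have imposed no gauge condition or field equation on the $H_{\a(s)\ad(s)}$. For given $s_1,\dots,s_n$ the vertex is local and has exactly $2+\sum_js_j$ derivatives, with $D$ and $\bar D$ counted as one half. The ordering of the factors was kept throughout, so \eqref{main} also holds for matrix-valued prepotentials once a trace is inserted.

At cubic order, the term $k_2^2k_1^2$ in $\mc K_2\mc K_1$ drops out by \eqref{Rprop}. Three terms remain:
\begin{align}
\mc S^{(3)}_{\rm induced}[H]=\frac1{48\pi^2}\int\rd^{4|4}z\,\Big\{
&\mc R_2^{(13)}\big[L_1\bH_3\bH_2\bH_1\big]+\mc R_2^{(23)}\big[L_2\bH_3\bH_2\bH_1\big]\nonumber\\
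&+\mc R_3\big[L_2L_1\bH_3\bH_2\bH_1\big]\Big\}~.\label{cubic}
\end{align}
Here $\mc R_2^{(ij)}$ is the average \eqref{sphere} over the sphere $k_i^2=k_j^2=0$.

Let us verify that the sum of the vertices has the symmetries of \eqref{matter}. By cyclicity,
\begin{align}
\delta\mc S_{\rm induced}=-\frac1{16\pi^2}\Res(\delta\hat H\,G)~,\qquad G=(1+P_+\hat H)^{-1}P_+~.\label{var}
\end{align}
The operator $G$ obeys $G=P_+GP_+$ and $P_+UG=GUP_+=P_+$.

Suppose that $\delta\hat H$ is compensated by $\delta\F=\Lambda\F$ and $\delta\bar\F=\bar\Lambda\bar\F$, where the differential operators $\Lambda$ and $\bar\Lambda$ preserve chirality and antichirality respectively. With $\tilde\Lambda$ the transpose of $\bar\Lambda$, this means
\begin{align}
P_+(\delta\hat H+U\Lambda+\tilde\Lambda U)P_+=0~,\qquad
\Lambda P_+=P_+\Lambda P_+~,\qquad P_+\tilde\Lambda=P_+\tilde\Lambda P_+~.
\end{align}
Then $\Res(\delta\hat HG)=-\Res\big((\Lambda+\tilde\Lambda)P_+\big)$. This contains a single propagator and vanishes by \eqref{Rprop}. The argument covers the non-Abelian gauge transformations of \cite{KPR} and the superconformal transformations. The latter act linearly on $H$, so each vertex \eqref{main} is superconformal by itself.

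\section{Self-dual sector of the induced SCHS action}\label{secSD}

In this section the superfields are complex, and $\hat H$ is any operator of the form \eqref{U}. Equations \eqref{Ss}, \eqref{main} and \eqref{var} remain valid.

The extra components of $\hat H$ are auxiliary, as in \cite{KPR}, and can be removed as follows. The leading term of \eqref{symbol} at rank $s$ is an arbitrary harmonic polynomial in $k$. So any $\hat H$ is an operator of type \eqref{symbol} plus terms $Y\pa^J\Box$. For these,
\begin{align}
\int\rd^{4|4}z\,\bar\F\,Y\pa^J\Box\F=\frac{(-1)^{|J|}}{16}\int\rd^{4|4}z\,\big[\pa^JD^2\bar D^2(Y\bar\F)\big]\F~.
\end{align}
The bracket is antichiral, so a local redefinition of $\bar\F$ cancels the term and produces only terms of higher order. Any local bilinear coupling can be returned to the form \eqref{U}. To do so, move all derivatives onto $\F$, order the $\bar D$'s to the right, and integrate the $D$'s by parts.

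The induced action is invariant under these redefinitions. Hence each stationary point with general $\hat H$ gives, order by order, a solution for the fields $H_{\a(s)\ad(s)}$ alone.

We claim that \emph{every operator $U$ obeying}
\begin{align}
D^2\big((\bar D_\ad U)\,U^{-1}\big)=0\label{SD}
\end{align}
\emph{is a stationary point of the complete induced action.} In \eqref{SD} the spinor derivatives act on the coefficients of the operators, and the product is composition. It is the self-duality equation $\bar W_\ad=0$ for a vector multiplet with values in differential operators. Similar Moyal-type equations occur in chiral higher-spin theory \cite{Monteiro}.

For the proof, set $\bar\nabla_\ad=U\bar D_\ad U^{-1}$ and $\{D_\a,\bar\nabla_\ad\}=-2\ri\nabla_{\a\ad}$. Then
\begin{align}
\nabla_{\a\ad}=\pa_{\a\ad}-\frac\ri2D_\a\big((\bar D_\ad U)U^{-1}\big)
\end{align}
is a differential operator in $x$, with $\theta$ and $\bar\theta$ as parameters. Equation \eqref{SD} says that $[D_\b,\nabla_{\a\ad}]=0$. Taking two graded commutators of $\{\bar\nabla_\ad,\bar\nabla_\bd\}=0$ with $D$ gives $[\nabla^\a{}_{(\ad},\nabla_{\a\bd)}]=0$. So $[\nabla_a,\nabla_b]$ is self-dual.

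Moving the $D$'s to the right as in flat superspace, we find $D^2\bar\nabla^2D^2=16\Delta D^2$, where $\Delta=\nabla^a\nabla_a$ commutes with $D_\a$. It follows that
\begin{align}
G=\frac1{16}\bar D^2\,U^{-1}\Delta^{-1}D^2~.
\end{align}
Indeed, this operator has chiral image and obeys $D^2UG=D^2$, whence $(1+P_+\hat H)G=P_+$. At $\theta'=\theta$ all four spinor derivatives must act on $\delta^4(\theta-\theta')$, which leaves $U^{-1}\Delta^{-1}$. Therefore
\begin{align}
\delta\mc S_{\rm induced}=-\frac1{16\pi^2}\int\rd^4\theta\,\res\big(\delta\hat H\,U^{-1}\Delta^{-1}\big)=0
\end{align}
by \eqref{lemma}. This proves the claim.

Equation \eqref{SD} has no perturbative obstructions. Let $\hat H^{(1)}$ be any operator whose coefficients $V$ obey $\bar W_\ad(V):=-\frac14D^2\bar D_\ad V=0$. Let $\Box_R^{-1}$ be a right inverse of $\Box$ acting on coefficients. One exists, for example, on sums of polynomials times plane waves. Antichiral spinors obey $D^2\bar D_\bd\bar D_\ad\bar\Psi^\ad=-8\Box\bar\Psi_\bd$. Hence iteration of
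\begin{align}
\hat H=\hat H^{(1)}-\frac18\bar D_\ad D^2\,\Box_R^{-1}\Big((\bar D^\ad\hat H)\,\hat H\,(1+\hat H)^{-1}\Big)\label{iter}
\end{align}
solves \eqref{SD} to all orders.

These solutions contain every superspin. Take a null momentum $p_{\a\ad}=\lambda_\a\bar\lambda_\ad$ and a spinor $\bar o_\ad$ not parallel to $\bar\lambda_\ad$. Let $\vartheta$ be the linear function of $\bar\theta$ with $\bar D_\ad\vartheta=\bar o_\ad$. Let $X$ be a fermionic chiral plane wave with $D^2X=0$. Then $V=\vartheta X$ obeys $\bar W_\ad(V)=0$ and $\bar o^\ad\bar D_\ad V=0$. For any spinor $\kappa$, put
\begin{align}
H^{\a(s)\ad(s)}=(u^{\a\ad})^s\,V~,\qquad u^{\a\ad}=\kappa^\a\bar o^\ad~.\label{wave}
\end{align}
With the notation $\langle u,k\rangle=u^{\a\ad}k_{\a\ad}$, eqs.~\eqref{symbol} and \eqref{Pid} give
\begin{align}
\bH(k,k+p)=V f(k)~,\qquad f(k)=\mc P_s\big(\langle u,k+p\rangle,\langle u,k\rangle\big)~.\label{f}
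\end{align}
Any sum of such waves can thus be used as $\hat H^{(1)}$.

The linearised chiral super-Weyl tensor \cite{KMT} of \eqref{wave} is a non-zero multiple of $(\lambda_\a)^{s+1}(\kappa_\a)^sX$, so the wave is not pure gauge. The choice $\kappa=\lambda$ is the massless multiplet with helicities $s+1$ and $s+\frac12$. The other $s$ polarisations are superfield versions of the oscillating ghost modes of \cite{ANT}.

We now compute three-point amplitudes. Legs 1 and 2 are of type \eqref{wave}. Leg 3 is of the conjugate type, so that $u_3^{\a\ad}=o^\a\bar\kappa^\ad$ and $o^\a D_\a V_3=0$. Its field strength $\bar W_{3\ad}=\bar W_\ad(V_3)$ obeys
\begin{align}
\bar D_\ad\bar W_3^\ad=0~,\qquad P_\g{}^\ad\bar W_{3\ad}=0~,\qquad P:=p_1+p_2=-p_3~,\label{onshell}
\end{align}
and its symbol is $\bH_3(k,k')=V_3\,\mc P_{s_3}(\langle u_3,k\rangle,\langle u_3,k'\rangle)$. The amplitude $\mc A$ is the trilinear part of \eqref{cubic} at complex momenta, with the momentum delta function removed.

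Keep $P^2\neq0$ and $V_3$ arbitrary for the moment, with $\bH_3$ of the form just given. By \eqref{iter}, the part of $\hat H$ bilinear in legs 1 and 2 has the symbol
\begin{align}
\bH_{12}=V_{21}\,f_2(k+p_1)f_1(k)+(1\leftrightarrow2)~,\qquad
\bar W_\ad(V_{21})=-\frac14D^2\big(V_1\bar D_\ad V_2\big)~.\label{H12}
\end{align}
The action is stationary under the variation $\bH_3$. At this order, stationarity expresses the cubic vertex through the quadratic one:
\begin{align}
\mc A=\frac1{16\pi^2}\int\rd^4\theta\;\mc R_2\big[\bH_3\,\mc K_1\bH_{12}\big]~.\label{A2}
\end{align}
Put $q=k_1-\frac12P$. Under $\mc R_2$, eq.~\eqref{Dc} allows the replacement
\begin{align}
\mc K_1V\;\to\;\frac14\bar D_\ad\bar W^\ad(V)+\frac12q^{\a\ad}D_\a\bar D_\ad V~.\label{K1}
\end{align}

Let $N(k_1)$ be a polynomial. Differentiating \eqref{sphere} in $v$ shows that
\begin{align}
\mc R_2[Nq^a]=(P\cdot T)P^a-P^2T^a
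\end{align}
for a vector $T$ which is polynomial in $P$. The tensor $S^{\ad\bd}=P_\g{}^\ad T^{\g\bd}+(P\cdot T)\ve^{\ad\bd}$ is symmetric and obeys $S^{\ad\bd}P^\b{}_\ad=-\mc R_2[Nq^{\b\bd}]$. From \eqref{Db} we have $\bar D_{(\ad}\bar W_{\bd)}(V)=-P^\b{}_{(\ad}D_\b\bar D_{\bd)}V$. Hence
\begin{align}
\mc R_2[N\mc K_1]V=\Big(\frac14\mc R_2[N]\,\ve^{\ad\bd}+\frac12S^{\ad\bd}\Big)\bar D_\ad\bar W_\bd(V)~.\label{RNK}
\end{align}
Only $\bar W(V_{21})$ enters, and it has no pole in $P^2$. Integration by parts gives
\begin{align}
\int\rd^4\theta\,V_3\bar D_\ad\bar W_\bd(V_{21})=-\int\rd^4\theta\,\bar W_{3\ad}V_1\bar D_\bd V_2~.
\end{align}

Both sides of \eqref{A2} are now polynomial in the momenta, and we may put leg 3 on shell. The first term of $S^{\ad\bd}$ drops out by \eqref{onshell}. At $P^2=0$, eq.~\eqref{Eint} gives $\mc R_2[N]=\int_0^1\rd t\,N(tP)$, and therefore $P\cdot T=\int_0^1\rd t\,(t-\frac12)N(tP)$. The bracket in \eqref{RNK} reduces to $\frac12\ve^{\ad\bd}\int_0^1\rd t\,t\,N(tP)$. The remaining Grassmann integral,
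\begin{align}
\mc A_0=\int\rd^4\theta\;\bar W_{3\ad}\,V_1\bar D^\ad V_2~,
\end{align}
is the colour-stripped cubic amplitude of super Yang--Mills theory. By \eqref{onshell} it is odd under $1\leftrightarrow2$. Adding the two terms of \eqref{H12}, we obtain
\begin{subequations}\label{amp}
\begin{align}
\mc A&=-\frac{\mc A_0}{32\pi^2}\,\langle u_3,P\rangle^{s_3}\int_0^1\rd t\;t\,\mc P_{s_3}(t,t-1)\;C\big((t-1)P\big)~,\\
C(k)&=f_2(k+p_1)f_1(k)-f_1(k+p_2)f_2(k)~.
\end{align}
\end{subequations}
If leg 3 is instead of type \eqref{wave}, then $\bar W_3=0$ and the same argument gives $\mc A=0$. The other helicity configurations follow by conjugation.

The Leibniz rule gives $s!\,t\,\mc P_s(t,t-1)=\pa_t^s[t^{s+1}(t-1)^s]$. So $\mc P_s(t,t-1)$ is the Jacobi polynomial orthogonal on $[0,1]$ with weight $t$. Since $\deg C<s_1+s_2$, the amplitude vanishes unless $s_3<s_1+s_2$.

For three massless multiplets, $\langle u_j,p_j\rangle=0$. Then \eqref{amp} vanishes for $s_3>0$, in line with the bosonic results of \cite{ANT}. For $s_3=0$ it is a sum of two Beta integrals:
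\begin{align}
\mc A=-\frac{\mc A_0}{32\pi^2}\,\langle u_1,p_2\rangle^{s_1}\langle u_2,p_1\rangle^{s_2}\,
&\frac{(2s_1+1)!\,(2s_2+1)!}{(s_1+1)!\,(s_2+1)!}\nonumber\\
\times\,&\frac{(-1)^{s_1}(s_2+1)-(-1)^{s_2}(s_1+1)}{(s_1+s_2+2)!}~.\label{massless}
\end{align}
This coupling is non-zero precisely when $s_1\neq s_2$.

\section{Concluding remarks}\label{secCon}

Equation \eqref{main} completes, in Minkowski superspace, the perturbative evaluation of the induced SCHS action begun in \cite{KLP}. Equivalently, it gives the logarithmic divergence of every connected correlator of the supercurrents $J_{\a(s)\ad(s)}$. We have also found a family of all-order solutions and used it to evaluate on-shell cubic couplings for arbitrary superspins.

The solutions of section \ref{secSD} are complex formal series, and we have not studied their convergence. Nor do we claim that they include every self-dual linearised mode. In particular, the growing modes of \cite{ANT} have not been treated, although their vertices are contained in \eqref{main}. It may be possible to reach them by replacing the translations in the proof of \eqref{lemma} with all superconformal generators. That would allow a comparison with the twistor theory of \cite{HM}. It also remains to reduce \eqref{cubic} to components and compare it with \cite{FL}.

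\appendix

\section{Explicit checks of the vertex formula}\label{App}

We first recover the quadratic action. Impose the gauge $D_\b H^{\b\a(s-1)\ad(s)}=\bar D_\bd H^{\a(s)\bd\ad(s-1)}=0$. It implies transversality and $D^2H=\bar D^2H=0$. For $s=0$ we impose the last two conditions directly. Then $\bH=\sum_s\binom{2s+1}sH^{\a(s)\ad(s)}(q_{\a\ad})^s$, and \eqref{K1} becomes $\mc K_1\to\frac12\Box+\frac12q^{\a\ad}D_\a\bar D_\ad$.

The second term can only link ranks that differ by one, and it then vanishes by the gauge conditions. The first term is diagonal in $s$. For it, \eqref{sphere} gives
\begin{align}
\mc R_2\big[H^{\a(s)\ad(s)}(q_{\a\ad})^s\,H'^{\b(s)\bd(s)}(q_{\b\bd})^s\big]
=\frac{(s!)^2}{(2s+1)!}\,H^{\a(s)\ad(s)}(-\Box)^sH'_{\a(s)\ad(s)}~.
\end{align}
Thus \eqref{main} yields
\begin{align}
\mc S^{(2)}_{\rm induced}[H]=\sum_{s=0}^\infty\frac{(-1)^{s+1}}{2^7\pi^2(s+1)}\binom{2s+2}{s+1}
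\int\rd^{4|4}z\,H^{\a(s)\ad(s)}\Box^{s+1}H_{\a(s)\ad(s)}~.
\end{align}
This is the result of \cite{KLP} in this gauge, including its normalisation.

Next we test the cubic vertex with only the $s=0$ prepotential present and no gauge imposed. The model is then supersymmetric QED with $V=\ln(1+H)$, whose divergence is
\begin{align}
\frac1{512\pi^2}\int\rd^{4|4}z\,VD^\a\bar D^2D_\a V~.\label{SQED}
\end{align}
In \eqref{cubic} we need $\mc R_2^{(13)}[k_1]=\frac12p_1$, $\mc R_2^{(23)}[k_2]=\frac12P$ and $\mc R_3[k_2^ak_1^b]=\frac14\eta^{ab}$, with $P=p_1+p_2$. The three terms are $H$ multiplied by
\begin{subequations}
\begin{align}
&-\frac1{16}HD^\a\bar D^2D_\a H~,\\
&\frac14P^{\a\ad}D_\a(H\bar D_\ad H)-\frac1{16}D^2(H\bar D^2H)~,\\
&-\frac18D_\a\big(\bar D_\ad H\,D^\a\bar D^\ad H\big)=-\frac1{16}D^2\big(\bar D_\ad H\bar D^\ad H\big)~.
\end{align}
\end{subequations}
By \eqref{Dc}, the last two lines add up to $-\frac1{32}D^\a\bar D^2D_\a(H^2)$. Hence
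\begin{align}
\mc S^{(3)}_{\rm induced}=-\frac1{48\pi^2}\cdot\frac3{32}\int\rd^{4|4}z\,H^2D^\a\bar D^2D_\a H
=-\frac1{512\pi^2}\int\rd^{4|4}z\,H^2D^\a\bar D^2D_\a H~,
\end{align}
which is the cubic term of \eqref{SQED}.

\end{document}
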